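\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\HWP}{\mathrm{HWP}}
\newcommand{\eps}{\varepsilon}

\title{A short proof for the Hamilton-Waterloo Problem\\ with odd orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $n\geq m\geq 3$ be odd. Burgess, Danziger and Traetta proved that, for odd $t$ and
$\alpha+\beta=(mnt-1)/2$, the complete graph $K_{mnt}$ can be factored into $\alpha$
$C_m$-factors and $\beta$ $C_n$-factors, apart from an explicit list of possible exceptions.
Their proof treats six congruence classes in turn and relies on long tables.
We give a short proof of their theorem, with a smaller list of possible exceptions.
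It is based on a factorization of the blown-up cycle $C_m[n]$ in which one explicit
permutation replaces the congruence classes and the tables.
\end{abstract}

\noindent Keywords: 2-Factorizations, Hamilton-Waterloo Problem, Kotzig Arrays, Signed
Langford Sequences.

\section{Introduction}

We write $K_v$ for the complete graph on $v$ vertices and $C_\ell$ for the cycle of length
$\ell$. For graphs $G$ and $H$, an {\em $H$-factor} of $G$ is a spanning subgraph all of whose
components are copies of $H$. A {\em factorization} of $G$ is a partition of its edges into
spanning subgraphs, and it is an {\em $H$-factorization} if these are all $H$-factors.
The graph $G[n]$ has vertex set $V(G)\times\Z_n$, with $(u,x)$ adjacent to $(w,y)$ whenever
$uw\in E(G)$. Thus $K_u[z]$ is the complete multipartite graph with $u$ parts of size $z$.

Factorizations with only one cycle length are well understood. We need the odd case, which is
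due to Ray-Chaudhuri and Wilson \cite{RCW} and Alspach, Schellenberg, Stinson and Wagner
\cite{ASSW} for complete graphs ($z=1$), and to Liu \cite{Liu} in general.

\begin{theorem}[\cite{ASSW,Liu,RCW}]
\label{uniform}
If $\ell\geq3$, $u\geq 3$ and $z\geq 1$ are odd and $\ell\mid uz$, then $K_u[z]$ has a
$C_\ell$-factorization.
\end{theorem}

The uniform Hamilton-Waterloo problem allows two cycle lengths. Let $\HWP(G;m,n)$ be the set of
pairs $(\alpha,\beta)$ such that $G$ has a factorization into $\alpha$ $C_m$-factors and $\beta$
$C_n$-factors, and abbreviate $\HWP(K_v;m,n)$ to $\HWP(v;m,n)$. Counting degrees shows that
$(\alpha,\beta)\in\HWP(v;m,n)$ forces $v$ to be odd and $\alpha+\beta=(v-1)/2$.

Early work on odd cycle lengths concerned particular pairs $(m,n)$, such as $(3,5)$ and $(3,15)$
in \cite{ABBE}, $(3,7)$ in \cite{LeiFu} and $(3,9)$ in \cite{Kamin}. Burgess, Danziger and
Traetta \cite{BDT} were the first to treat all odd $m$ and $n$, for $v$ a multiple of $mn$.
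Wang, Lu and Cao \cite{WLC} removed the sporadic possible exceptions from that theorem by adding
further constructions to it, and \cite{BDT2} extends it to multiples of $\mathrm{lcm}(m,n)$.
For sufficiently large $v$ the problem is settled by probabilistic methods \cite{GJKKO}.
A survey is given in \cite{survey}.

The purpose of this paper is to give a short proof of the main theorem of \cite{BDT}, in the
following form.

\begin{theorem}
\label{main}
Let $n\geq m\geq 3$ be odd, let $t\geq 1$ and let $\alpha,\beta\geq 0$. The necessary conditions
for $(\alpha,\beta)\in\HWP(mnt;m,n)$, namely that $t$ is odd and $\alpha+\beta=(mnt-1)/2$, are
sufficient, except possibly when
\begin{itemize}
\item $t>1$ and $\beta\in\{1,3\}$; or
\item $t=1$ and one of the following holds:
\begin{itemize}
\item[(i)] $1\leq\beta\leq\frac{n-3}{2}$ or $\beta\in\{\frac{n+1}{2},\frac{n+5}{2}\}$;
\item[(ii)] $m=3$, $n\leq 13$ and $\alpha\in\{2,4\}$;
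\item[(iii)] $(m,n,\alpha,\beta)=(3,11,6,10)$ or $(5,7,9,8)$.
\end{itemize}
\end{itemize}
\end{theorem}

Each of these possible exceptions is also one in \cite{BDT}, so Theorem~\ref{main} contains the
theorem stated there. The list in \cite{BDT} also includes (ii) for every $n$, and several cases
with $(m,n)=(3,13)$, $(5,9)$ or $(7,9)$. The two cases in (iii) are among those solved in
\cite{WLC}, and we do not treat them.

As in \cite{BDT}, the real work is to factor $C_m[n]$. We prove the following.

\begin{theorem}
\label{blowup}
Let $n>m\geq 3$ be odd and let $0\leq\beta\leq n$. Then $(n-\beta,\beta)\in\HWP(C_m[n];m,n)$ in
each of these cases:
\begin{itemize}
\item[(a)] $\beta$ is even or $\beta=n$;
\item[(b)] $n\geq 15$ and $\beta\geq 5$;
\item[(c)] $n\in\{9,11,13\}$, $\beta=5$ and $(m,n)\neq(3,11)$; or $(n,\beta)=(13,7)$.
\end{itemize}
\end{theorem}

The corresponding result of \cite{BDT} is proved by partitioning sets of differences into
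zero-sum triples. This leads to six cases according to $\alpha$ modulo $6$, to Skolem and
Langford sequences of several kinds, and to appendices covering $71$ values of $\alpha$.
The simplification here comes from letting a subgraph use different translates of a set of
differences at different places around $C_m$ (Lemma~\ref{split}). The one awkward piece, a set of
five $C_n$-factors, can then be moved to a position where the remaining differences are easy to
arrange, and only the parity of $\alpha$ matters.

The overall plan is that of \cite{BDT}: reduce to $C_m[n]$, obtain $C_m$-factors from matrices
with zero row sums, and obtain $C_n$-factors from Hamiltonian cycles of circulant graphs by the
projections of \cite{ASSW}. Further credits are given where they apply. The only results used
without proof are Theorem~\ref{uniform} and Theorem~\ref{BFM} below, both of which are also used
in \cite{BDT}.

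Section~\ref{prelim} sets up the tools. Theorem~\ref{blowup} is proved in
Section~\ref{factoring} and Theorem~\ref{main} in Section~\ref{mainsec}.

\section{Preliminaries}
\label{prelim}

Let $[a,b]$ be the set of integers $x$ with $a\leq x\leq b$, and let $\pm S=S\cup(-S)$.
A set $S$ is {\em symmetric} if $S=-S$.

\subsection{Kotzig Arrays and Signed Langford Sequences}

Our first lemma is the classical construction of a Kotzig array \cite{Kotzig}.

\begin{lemma}
\label{kotzig}
For every $k\geq 0$ there is a $(2k+1)\times 3$ matrix with zero row sums in which each column is
a permutation of $[-k,k]$.
\end{lemma}
\begin{proof}
Take the rows $(x,\,x-k,\,k-2x)$ for $x\in[0,k]$ and $(x,\,x+k+1,\,-k-1-2x)$ for $x\in[-k,-1]$.
In the second column the two families give $[-k,0]$ and $[1,k]$. In the third they give
$k,k-2,\ldots,-k$ and $k-1,k-3,\ldots,1-k$.
\end{proof}

The permutation in the next lemma is equivalent to a signed Langford sequence of order $\nu$ and
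defect $3$. Brown and Jordon \cite{BJ} determined when such sequences exist, for every defect.
We give a direct construction, built on the familiar zigzag labelling of a path.

\begin{lemma}
\label{langford}
If $\nu\geq 5$ and $W$ is a set of $2\nu$ consecutive integers, then there is a permutation $\pi$
of $W$ with $\{\pi(w)-w \mid w\in W\}=\pm[3,\nu+2]$.
\end{lemma}
\begin{proof}
By translation, it is enough to deal with one such set $W$. Put $s=\nu-5$ and let
$z_0,z_1,\ldots,z_s$ be the first $s+1$ terms of
\[
0,\ 3,\ -1,\ 4,\ -2,\ 5,\ -3,\ \ldots,
\]
so that $|z_j-z_{j-1}|=j+2$. These terms, together with $1$ and $2$, form an interval of $\nu-2$
integers with $z_s$ at one end. Let $p=z_s+\delta$ and $q=z_s+2\delta$, where $\delta=\pm1$, be
the next two integers beyond that end. Adding them gives an interval $I$ of $\nu$ integers.
Write $x'=x+\nu$, let $W=I\cup\{x'\mid x\in I\}$, and let $\pi$ be the cycle
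\[
(z_s,\ldots,z_1,z_0,\ \ 2',1,1',2,\ \ z_0',z_1',\ldots,z_s',\ \ q,p',p,q'),
\]
which lists each element of $W$ once. The two zigzags are traversed in opposite directions, so
their steps are $\pm[3,\nu-3]$. The five steps from $z_0=0$ to $z_0'$ and the five steps from
$z_s'$ to $z_s$ are
\[
\begin{array}{ccccc}
\nu+2, & -\nu-1, & \nu, & -\nu+1, & \nu-2,\\
-\nu+2\delta, & \nu-\delta, & -\nu, & \nu+\delta, & -\nu-2\delta,
\end{array}
\]
and these make up $\pm[\nu-2,\nu+2]$.
\end{proof}

For example, $\nu=6$ gives the cycle $(3,0,8,1,7,2,6,9,5,10,4,11)$.

\subsection{Factoring Cayley Graphs}

For the rest of this section and the next, $n>m\geq 3$ are odd. The vertex set of $C_m[n]$ is
$\Z_m\times\Z_n$. For $S\subseteq\Z_n$, let $C_m[S]$ be the spanning subgraph with edges
\[
(i,x)(i+1,x+d),\qquad i\in\Z_m,\ x\in\Z_n,\ d\in S.
\]
In particular, $C_m[\{0\}]$ is a $C_m$-factor. For $0\leq k\leq\frac{n-1}{2}$ we put
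\[
G_k=C_m\big[[-k,k]\big],
\]
so that $G_{(n-1)/2}=C_m[n]$. When every $S_h$ is $\{0\}$, the following lemma is the matrix
construction of \cite{BDT}.

\begin{lemma}
\label{split}
Let $T,S_1,\ldots,S_r\subseteq\Z_n$, and let $\ell$ be odd with $3\leq\ell\leq m$. If $\ell<m$,
assume that all these sets are symmetric. Suppose that $[a_{hi}]$ is an $r\times\ell$ matrix over
$\Z_n$ with zero row sums such that, for each column $i$, the sets
$a_{1i}+S_1,\ldots,a_{ri}+S_r$ partition $T$. Then $C_m[T]$ has a factorization into copies of
$C_m[S_1],\ldots,C_m[S_r]$.
\end{lemma}
\begin{proof}
If $\ell<m$, then by symmetry the negative of a column also has the partition property.
Appending a column and its negative $(m-\ell)/2$ times, we may therefore assume that $\ell=m$.
Number the columns $0,\ldots,m-1$, and let $X_h$ be the spanning subgraph with edges
$(i,x)(i+1,x+a_{hi}+d)$ for $i\in\Z_m$, $x\in\Z_n$ and $d\in S_h$. The partition property says
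that $X_1,\ldots,X_r$ factor $C_m[T]$. Since row $h$ sums to zero, the map
$(i,x)\mapsto(i,\,x+a_{h0}+\cdots+a_{h,i-1})$ is an isomorphism from $C_m[S_h]$ to $X_h$.
\end{proof}

We now turn to $C_n$-factors, for which we use the projections of \cite{ASSW}.

\begin{defn}
Let $H=(x_0,\ldots,x_{n-1})$ be a cyclic ordering of $\Z_n$, and let
$\eps=(\eps_0,\ldots,\eps_{n-1})$ be a sequence of signs $\pm1$ whose sum is divisible by $m$.
The {\em projection} $F(H,\eps)$ is the subgraph of $C_m[n]$ with edges
\[
(i,x_j)(i+\eps_j,x_{j+1}),\qquad i\in\Z_m,\ j\in\Z_n.
\]
We call $j$ the {\em index} of this edge.
\end{defn}

Starting at $(i,x_0)$ and following the edges of index $0,1,\ldots,n-1$, we meet each set
$\Z_m\times\{x\}$ once and return to $(i,x_0)$. The $m$ cycles obtained in this way are disjoint,
so {\em every projection is a $C_n$-factor}. Suitable signs exist because $n>m$ and both are odd:
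take $(n+m)/2$ of them to be $1$ and the rest to be $-1$.

For a symmetric set $S\subseteq\Z_n\setminus\{0\}$, the {\em circulant} $\langle S\rangle$ is the
Cayley graph on $\Z_n$ in which $x$ and $y$ are adjacent when $y-x\in S$. We use a theorem of
Bermond, Favaron and Mah\'eo.

\begin{theorem}[\cite{BFM}]
\label{BFM}
A connected Cayley graph of degree $4$ on a finite abelian group is the edge-disjoint union of
two Hamiltonian cycles.
\end{theorem}

\begin{lemma}
\label{outer}
The graph $C_m[S]$ has a $C_n$-factorization if $S=\{\pm d\}$ with $\gcd(d,n)=1$, or if
$S=\pm[k+1,\frac{n-1}{2}]$ with $0\leq k\leq\frac{n-1}{2}$.
\end{lemma}
\begin{proof}
If $H$ is a Hamiltonian cycle of $\langle S\rangle$, then $F(H,\eps)$ and $F(H,-\eps)$ between
them contain each edge $(i,x)(i+1,y)$ with $xy\in E(H)$ exactly once, and contain no other edges.
So it suffices to factor $\langle S\rangle$ into Hamiltonian cycles. In the first case it is
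itself such a cycle. In the second, split $[k+1,\frac{n-1}{2}]$ into pairs $\{d,d+1\}$, with
$\frac{n-1}{2}$ possibly left over. Theorem~\ref{BFM} applies to each pair, and $\frac{n-1}{2}$
is coprime to $n$.
\end{proof}

A projection never uses the difference $0$. The next lemma deals with that difference. It comes
from \cite{ASSW}, where $n$ is prime; its validity for all odd $n$ was observed in \cite{BDT}.
We include a proof.

\begin{lemma}
\label{five}
The graph $G_2$ has a factorization into five $C_n$-factors.
\end{lemma}
\begin{proof}
Let $H=(0,1,\ldots,n-1)$ and fix signs $\eps$ with sum $m$. Choose a colouring
$\chi:\Z_m\to\{1,2,3\}$ with $\chi(i)\neq\chi(i+1)$ for all $i$. For each colour $c$, let $A_c$
be the image of $F(H,\eps)$ under the permutation that sends $(i,x)$ to $(i,x-1)$ if $\chi(i)=c$
and fixes all other vertices. Edges keep their indices. Let $B=F(H,-\eps)$. Finally, let $D$ have
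the edges $(i,j-1)(i-\eps_j,j+1)$ for $i\in\Z_m$ and $j\in\Z_n$, and give such an edge the index
$j$. Then $D$ is a projection of $(0,2,4,\ldots,2n-2)$, so all five graphs are $C_n$-factors.

Fix $i$, let $c$ be the colour other than $\chi(i)$ and $\chi(i+1)$, and write $[x\,|\,y]$ for
the edge $(i,x)(i+1,y)$. Each factor has exactly one such edge of index $j$, as follows.
\[
\begin{array}{c|cc}
 & \eps_j=1 & \eps_j=-1\\ \hline
A_{\chi(i)}   & [j-1\,|\,j+1] & [j\,|\,j]\\
A_{\chi(i+1)} & [j\,|\,j]     & [j+1\,|\,j-1]\\
A_c           & [j\,|\,j+1]   & [j+1\,|\,j]\\
B             & [j+1\,|\,j]   & [j\,|\,j+1]\\
D             & [j+1\,|\,j-1] & [j-1\,|\,j+1]
\end{array}
\]
The two columns list the same five edges. As $j$ runs through $\Z_n$, we therefore obtain every
edge $[x\,|\,y]$ with $y-x\in[-2,2]$ exactly once.
\end{proof}

\section{Factoring $C_m[n]$}
\label{factoring}

Say that a graph {\em admits} $\alpha$ if it has a factorization into $\alpha$ $C_m$-factors and
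some number of $C_n$-factors. To prove Theorem~\ref{blowup} we must show that $C_m[n]$ admits
$\alpha=n-\beta$. By Lemma~\ref{outer}, the edges of $C_m[n]$ outside $G_k$ can be factored into
$C_n$-factors. Hence
\begin{equation}
\label{extend}
\text{if some $G_k$ admits $\alpha$, then $C_m[n]$ admits $\alpha$.}
\end{equation}

\subsection{Cases $\alpha$ odd and $\alpha=0$}

\begin{lemma}
\label{odd}
Each $G_k$ admits $2k+1$. The graph $G_2$ admits each of $0$, $1$, $3$ and $5$.
\end{lemma}
\begin{proof}
For the first claim, apply Lemma~\ref{split} to the matrix of Lemma~\ref{kotzig}, with
$T=[-k,k]$ and every $S_h=\{0\}$. So $G_0$, $G_1$ and $G_2$ admit $1$, $3$ and $5$ respectively.
Since $C_m[\{\pm1\}]$ and $C_m[\{\pm2\}]$ have $C_n$-factorizations by Lemma~\ref{outer}, $G_2$
also admits $1$ and $3$. It admits $0$ by Lemma~\ref{five}.
\end{proof}

Together with (\ref{extend}), this proves Theorem~\ref{blowup}(a).

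\subsection{Case $\alpha$ even, $n\geq 15$}

\begin{lemma}
\label{even}
If $n\geq 15$ and $\alpha$ is even with $2\leq\alpha\leq n-5$, then $C_m[n]$ admits $\alpha$.
\end{lemma}
\begin{proof}
First let $\alpha\geq 10$. Put $\nu=\alpha/2$ and $k=\nu+2$, so that $2k+1=\alpha+5\leq n$.
The interval $W=[-k,k-5]$ has $2\nu$ elements; let $\pi$ be its permutation from
Lemma~\ref{langford}. Apply Lemma~\ref{split} with $T=[-k,k]$ and the following rows and sets:
\[
\begin{array}{ll}
(\pi(w),\ -w,\ w-\pi(w)) & \text{with the set $\{0\}$, for each $w\in W$},\\
(k-2,\ 2-k,\ 0) & \text{with the set $[-2,2]$}.
\end{array}
\]
The three columns give the partitions
\[
[-k,k-5]\cup[k-4,k],\qquad [5-k,k]\cup[-k,4-k],\qquad \pm[3,k]\cup[-2,2]
\]
of $T$, where in each case the first set is split into singletons. Thus $G_k$ factors into
$\alpha$ $C_m$-factors and a copy of $G_2$. By Lemma~\ref{five}, $G_k$ admits $\alpha$.

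Now let $\alpha\leq 8$. Apply Lemma~\ref{split} with $T=[-7,7]$, the three cyclic shifts of
$(5,0,-5)$ as rows, and every $S_h=[-2,2]$. This factors $G_7$ into three copies of $G_2$.
By Lemma~\ref{odd}, $G_7$ admits $0+1+1$, $0+1+3$, $0+1+5$ and $0+3+5$, that is, $2$, $4$, $6$
and $8$. In both cases (\ref{extend}) completes the proof.
\end{proof}

This and part (a) prove Theorem~\ref{blowup}(b).

\subsection{Cases $n=9,11,13$}

Matrices with five columns are used for these orders in \cite{BDT,WLC}, and the case
$(m,n)=(3,9)$ goes back to \cite{Kamin}.

\begin{proof}[Proof of Theorem~\ref{blowup}(c)]
{\em Case $\beta=5$, $m\geq5$.} Take the rows of the appropriate matrix below, together with
their negatives.
\[
\setlength{\arraycolsep}{3.5pt}
\begin{array}{ccc}
\left[\begin{array}{rrrrr} 3&4&3&4&4\\ 4&3&-4&3&3\end{array}\right] &
\left[\begin{array}{rrrrr} 3&4&4&5&-5\\ 5&3&3&4&-4\\ 4&-5&-5&3&3\end{array}\right] &
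\left[\begin{array}{rrrrr} 3&4&6&3&-3\\ 5&3&5&4&-4\\ 4&5&4&6&-6\\ 6&-6&3&5&5\end{array}\right]\\
n=9 & n=11 & n=13
\end{array}
\]
The rows sum to $0$ modulo $n$, and each column of the resulting matrix is a permutation of
$T=\pm[3,\frac{n-1}{2}]$. So Lemma~\ref{split} factors $C_m[T]$ into $C_m$-factors, and
Lemma~\ref{five} factors the remainder $G_2$ into five $C_n$-factors.

\medskip\noindent
{\em Case $(n,\beta)=(13,7)$.} By Lemma~\ref{split}, the cyclic shifts of $(3,4,6)$ and their
negatives give six $C_m$-factors which factor $C_m[\pm\{3,4,6\}]$. What remains is $G_2$ and
$C_m[\{\pm5\}]$, to which Lemmas~\ref{five} and~\ref{outer} apply.

\medskip\noindent
{\em Case $(m,n,\beta)=(3,9,5)$.} For a triple $(a_0,a_1,a_2)$ over $\Z_9$, the edges
$(i,x)(i+1,x+a_i)$ form a $C_3$-factor if the triple has sum $0$, and a $C_9$-factor if it has
sum $\pm3$. Take $(3,3,3)$ and the cyclic shifts of $(0,1,8)$, which are of the first kind, and
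$(5,5,5)$, $(7,7,7)$ and the cyclic shifts of $(2,4,6)$, which are of the second. Each coordinate
runs through $\Z_9$, so these nine factors partition $C_3[9]$.

\medskip\noindent
{\em Case $(m,n,\beta)=(3,13,5)$.} Let $S=\{1,2,-3\}$, and partition $\Z_{13}$ into
$\{0,\pm4,\pm8\}$, $-S$, $\{\pm6\}$ and $S$. The first two sets give eight $C_3$-factors by
Lemma~\ref{split}: use $4$ times the matrix of Lemma~\ref{kotzig} with $k=2$, and the cyclic
shifts of $(-1,-2,3)$. The third set gives two $C_{13}$-factors by Lemma~\ref{outer}. For the
last, the cycles
\[
\begin{array}{l}
(0,2,4,5,7,10,12,1,3,6,8,9,11),\\
(0,10,11,12,9,7,8,5,6,4,1,2,3),\\
(0,1,11,8,10,9,6,7,4,3,5,2,12)
\end{array}
\]
partition the edges of $\langle\pm S\rangle$. In each cycle, choose $\eps_j=\pm1$ so that
$\eps_j(x_{j+1}-x_j)\in S$. Each cycle has exactly two negative signs, so its signs sum to $9$.
The three projections are therefore $C_{13}$-factors, and they partition $C_3[S]$.
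\end{proof}

\section{Main Theorem}
\label{mainsec}

For $m=n$, Theorem~\ref{main} follows from Theorem~\ref{uniform}. So let $n>m\geq3$ and $t$ be
odd, and let $\alpha,\beta\geq 0$ satisfy $\alpha+\beta=(mnt-1)/2$. Put
\[
b=\begin{cases} n & \text{if $n=7$ or $(m,n)=(3,11)$},\\ 5 & \text{otherwise.}\end{cases}
\]
By Theorem~\ref{blowup}, the number of $C_n$-factors in a factorization of $C_m[n]$ can be $b$,
$n$, or any even number in $[0,n-1]$.

\begin{lemma}
\label{sum}
Suppose that $G$ has a factorization into $r\geq 2$ $C_m[n]$-factors. If $\gamma\in[0,rn]$ is
even or at least $b$, then $(rn-\gamma,\gamma)\in\HWP(G;m,n)$.
\end{lemma}
\begin{proof}
Factoring all components of a $C_m[n]$-factor in the same way, we may let it contribute any of
the numbers of $C_n$-factors just listed. Sums of two of these numbers include every even number
in $[0,2n]$ and every odd number in $[b,2n]$. If $\gamma\leq 2n$, use two of the
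$C_m[n]$-factors to reach $\gamma$, and let the others contribute $0$. Otherwise write
$\gamma=\gamma'+sn$ with $n<\gamma'\leq2n$, so that $s\leq r-2$. Use two of the factors to reach
$\gamma'$, let $s$ others contribute $n$, and let the rest contribute $0$.
\end{proof}

Expanding every vertex of a $C_m$-factorization of a graph $G$ into $n$ vertices gives a
$C_m[n]$-factorization of $G[n]$. Theorem~\ref{uniform} thus provides two ways of dividing up
$K_{mnt}$.
\begin{itemize}
\item[(I)] $K_{mnt}$ is the union of $K_{mt}[n]$ and $mt$ disjoint copies of $K_n$. The first
graph has a factorization into $r_1=(mt-1)/2$ $C_m[n]$-factors, and the copies of $K_n$ yield
$\frac{n-1}{2}$ $C_n$-factors. It remains to find $\gamma=\beta-\frac{n-1}{2}$ $C_n$-factors in
$K_{mt}[n]$. Note that $\gamma=r_1n-\alpha\leq r_1n$.
\item[(II)] For $t>1$, $K_{mnt}$ is the union of $K_t[m][n]$ and $t$ disjoint copies of $K_{mn}$.
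The first graph has a factorization into $r_2=m(t-1)/2\geq3$ $C_m[n]$-factors, and the copies of
$K_{mn}$ can be factored into $C_m$-factors. It remains to find $\gamma=\beta$ $C_n$-factors in
$K_t[m][n]$.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{main} for $t=1$]
If $\beta=0$, use Theorem~\ref{uniform}. Otherwise use (I). Outside exception (i) we have
$\gamma\geq0$ and $\gamma\notin\{1,3\}$.

If $m\geq5$, then $r_1\geq2$, and Lemma~\ref{sum} applies unless $\gamma$ is odd and
$5\leq\gamma<b$. This forces $(m,n,\gamma)=(5,7,5)$, which is the exception $(5,7,9,8)$.

If $m=3$, then $r_1=1$ and $\gamma=n-\alpha$. Parts (a) and (b) of Theorem~\ref{blowup} apply
unless $n\leq13$ and $\alpha$ is even with $2\leq\alpha\leq n-5$. Outside exception (ii), this
leaves $(n,\gamma)=(13,5)$, $(13,7)$ and $(11,5)$. Part (c) covers the first two, and the third
is the exception $(3,11,6,10)$.
\end{proof}

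\begin{proof}[Proof of Theorem~\ref{main} for $t>1$]
Here $r_1,r_2\geq 3$ and $\beta\notin\{1,3\}$. If $\beta>2n$, use (I) and Lemma~\ref{sum}, since
then $\gamma>n\geq b$. If $\beta\leq2n$, and $\beta$ is even or at least $b$, use (II) and
Lemma~\ref{sum}. In the remaining case $\beta$ is odd and $5\leq\beta<b$, so $n\in\{7,11\}$.
Then $\frac{n-1}{2}$ is $3$ or $5$, and $\beta-\frac{n-1}{2}$ is even and non-negative. So (I)
and Lemma~\ref{sum} apply again.
\end{proof}

\section{Conclusion}

For $n\geq 15$, the proof of Theorem~\ref{blowup} uses only a Kotzig array, the permutation of
Lemma~\ref{langford} and projections, and it leaves just $\beta=1$ and $\beta=3$. The first value
cannot be reached in general: it is shown in \cite{BDT} that $(n-1,1)\notin\HWP(C_m[n];m,n)$ when
$m\nmid n$. The second is missed because Lemma~\ref{five} produces five $C_n$-factors at once.
It would be interesting to know whether $C_m[n]$ always has a factorization with exactly three.

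\end{document}
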